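# Contact structures induced by line fibrations in every odd dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrison proved that the plane field orthogonal to a nondegenerate fibration of $\mathbb R^3$ by lines is a tight contact structure. We extend this to every odd dimension. Under a pointwise inequality, which every line fibration of $\mathbb R^3$ satisfies, the induced contact structure on $\mathbb R^{2n+1}$ is the standard one. Without the inequality, tightness fails. For every $n\ge2$ we construct a real-analytic line fibration of $\mathbb R^{2n+1}$ that induces an overtwisted contact structure. For $n\ge3$ it is nondegenerate and its lines are pairwise skew.

## 1. Introduction

A *geodesic field* on a Riemannian manifold is a smooth unit vector field $V$ with $\nabla_VV=0$. On $\mathbb R^{2n+1}$ this is the same as a smooth fibration by oriented lines. Put
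$$\alpha=\langle V,\cdot\rangle,\qquad \xi=\ker\alpha=V^\perp,\qquad A:\xi\to\xi,\quad Av=\nabla_vV .$$
The field is *nondegenerate* if $A$ is everywhere invertible. We have
$$\iota_Vd\alpha=0,\qquad d\alpha(v,v')=\langle (A-A^T)v,v'\rangle\quad(v,v'\in\xi).$$
So $\xi$ is contact exactly when $A-A^T$ is everywhere invertible (see [GY]), and then $V$ is the Reeb field of $\alpha$.

On $\mathbb C^n$, with its real inner product, write $\lambda_0(w)=\frac12\langle iw,dw\rangle$. The *standard* contact structure on $\mathbb C^n\times\mathbb R$ is $\ker(dt+\lambda_0)$. "Overtwisted" is meant in the sense of Borman–Eliashberg–Murphy [BEM], and "tight" means not overtwisted. The standard structure is tight.

### Previously known results

In dimension three the following is known.

- Harrison [H1] proved that every nondegenerate line fibration of $\mathbb R^3$ induces a tight contact structure.
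- Becker and Geiges [BG] proved that every contact structure induced by a line fibration of $\mathbb R^3$ is standard. Harrison [H2] showed that $\xi$ is contact exactly when $A$ vanishes nowhere.
- Gluck [G] proved that every great circle fibration of $S^3$ induces a tight contact structure.
- Becker [B] proved tightness for the contact structures induced by geodesic fields on all three-dimensional space forms. He also proved it for all contact 3-manifolds with a free and proper Reeb flow.

In every odd dimension at least five, $\xi$ can fail to be contact. Gluck and Yang [GY] showed this for great circle fibrations, and Harrison [H3] for nondegenerate line fibrations. To my knowledge, no general standardness theorem and no overtwisted example was known for line fibrations in these dimensions.

### New results

Consider the quadratic form on $\xi$ given by
$$q(v)=d\alpha(v,Av)=|Av|^2-\langle A^2v,v\rangle .$$
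Call $V$ **tame** if $q(v)>0$ whenever $Av\ne0$. A tame field may be degenerate.

**Theorem A.** *Let $n\ge1$, and let $V$ be a tame geodesic field on Euclidean space $\mathbb R^{2n+1}$, hyperbolic space $\mathbb H^{2n+1}$, or the round sphere $S^{2n+1}$.*

1. *The field $\xi$ is contact if and only if $\ker A\cap\ker A^T=0$ everywhere. This holds if $V$ is nondegenerate, and it always holds on the sphere.*
2. *On $\mathbb R^{2n+1}$ and $\mathbb H^{2n+1}$, if $\xi$ is contact then it is contactomorphic to the standard structure on $\mathbb R^{2n+1}$.*
3. *On $S^{2n+1}$, the complement of any point is contactomorphic to standard $\mathbb R^{2n+1}$.*

Every geodesic field on $\mathbb R^3$ or $S^3$ is tame (Proposition 1). So the case $n=1$ of Theorem A contains the theorems of [H1], [BG], [H2] and [G] quoted above.

Harrison [H1, Question 1] asked whether a line fibration of $\mathbb R^3$ can induce a non-tight contact structure, and [BG] showed that it cannot. In every higher odd dimension the answer is the opposite.

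**Theorem B.**

1. *The lines*
$$t\longmapsto\big(x+t\,(x_2^2+e^y),\ y,\ t\big),\qquad x=x_1+ix_2\in\mathbb C,\quad y\in\mathbb C,$$
*form a real-analytic fibration of $\mathbb R^5=\mathbb C\times\mathbb C\times\mathbb R$ that induces an overtwisted contact structure.*
2. *For every $n\ge3$ there is a real-analytic nondegenerate fibration of $\mathbb R^{2n+1}$ by pairwise skew lines that induces an overtwisted contact structure.*

**Corollary.** *All contact structures induced by line fibrations of $\mathbb R^{2n+1}$, $n\ge1$, are tight if and only if $n=1$.*

Thus tameness cannot be dropped from Theorem A for any $n\geq 2$. For $n\ge3$ it cannot be replaced by nondegeneracy, even when $\xi$ is assumed contact. The example in $\mathbb R^5$ is degenerate, and I do not decide whether a nondegenerate fibration of $\mathbb R^5$ can induce an overtwisted structure.

## 2. Tame fields

**Proposition 1.** *Let $V$ be a geodesic field on $\mathbb R^{2n+1}$ or $S^{2n+1}$. Then $A$ has no nonzero real eigenvalue, and on the sphere it has no real eigenvalue. If at each point $A$ is normal or has minimal polynomial of degree at most two, then $V$ is tame. In particular, $V$ is tame if $n=1$.*

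*Proof.* The eigenvalue statement is known ([H2], [GY], [B]). The flow of $V$ is $x\mapsto x+tV(x)$ on Euclidean space and $x\mapsto x\cos t+V(x)\sin t$ on the sphere. Its differential on $\xi$ is $I+tA$ or $I\cos t+A\sin t$ respectively, and must be invertible for all $t$.

If the minimal polynomial has degree at most two, it follows that $A^2=2aA-(a^2+b^2)I$, where either $b\ne0$ or $a=b=0$. Then
$$q(v)=|Av-av|^2+b^2|v|^2,$$
which is positive when $Av\neq0$. A normal $A$ is an orthogonal direct sum of blocks of size at most two, and $q$ is the sum of their forms. ∎

**Examples.** The *Hopf fibration* of $\mathbb C^n\times\mathbb R$ consists of the lines $t\mapsto(p+itp,t)$. Here $A$ is conjugate to a positive multiple of multiplication by $i/(1+it)$, so $q$ is positive definite.

For any line fibration, the flow preserves $d\alpha$, and the operator at $x+tV(x)$ is $A(I+tA)^{-1}$, where $A=A_x$. Hence
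$$q_{x+tV(x)}\big((I+tA)^2v\big)=d\alpha_x\big((I+tA)v,Av\big)=q_x(v).$$
So positivity of $q$ need only be checked at one point of each line. Consequently the lines $t\mapsto(p+tB(p),t)$ form a tame fibration whenever $B(p)-ip$ is supported in a given compact set and is sufficiently $C^1$-small.

For nondegenerate fibrations, tameness has a geometric meaning.

**Proposition 2.** *Let $V$ be a nondegenerate line fibration of $\mathbb R^{2n+1}$ with $\xi$ contact. Then $V$ is tame if and only if, for every affine hyperplane $\Pi$, the union $N_\Pi$ of the fibres contained in $\Pi$ is a (possibly empty) contact submanifold.*

*Proof.* If $\Pi=\{\langle a,x\rangle=c\}$, then $N_\Pi=\{\langle a,x\rangle=c,\ \langle a,V\rangle=0\}$. At a point of $N_\Pi$ we have $a\in\xi$. The differentials of the two defining functions vanish on $V$, and on $\xi$ they are $\langle a,\cdot\rangle$ and $\langle a,A\,\cdot\rangle$. They are independent because $A$ has no real eigenvalue, so $N_\Pi$ is a submanifold tangent to $V$.

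Write these two covectors as $d\alpha(v,\cdot)$ and $d\alpha(v',\cdot)$, with $v,v'\in\xi$. Then $TN_\Pi\cap\xi$ is the symplectic complement of the span of $v$ and $v'$. It is symplectic exactly when $d\alpha(v',v)=\langle a,Av\rangle=q(v)$ is nonzero.

Every nonzero $v\in\xi$ arises from some $\Pi$. So all $N_\Pi$ are contact exactly when $q$ is everywhere definite. Since $\operatorname{tr}q=\frac12\|A-A^T\|^2\ge0$, definite means positive definite. ∎

## 3. Proof of Theorem A

If $(A-A^T)v=0$, then $q(v)=0$. Tameness gives $Av=0$, and so $A^Tv=0$. Thus $\ker(A-A^T)=\ker A\cap\ker A^T$. Together with Proposition 1, this proves part 1.

Assume now that $\xi$ is contact. For parts 2 and 3 we construct a contact vector field that is gradient-like for a function with one critical point. This is contact convexity in the sense of Eliashberg and Gromov [EG].

Fix a point $o$ and let $r$ be the distance from $o$. Define $Q$, $h$ and $f$ as follows.

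| $Q$ | $h$ | $f$ |
|---|---|---|
| $\mathbb R^{2n+1}$ | $r^2/2$ | $1$ |
| $\mathbb H^{2n+1}$ | $\cosh r-1$ | $\cosh r$ |
| $S^{2n+1}\setminus\{-o\}$ | $1-\cos r$ | $\cos r$ |

In each case $\operatorname{Hess}h=f\langle\cdot,\cdot\rangle$, the only critical point of $h$ in $Q$ is $o$, and $\{h\le h(p)\}$ is compact for every $p\in Q$. We must show that $(Q,\xi)$ is standard.

### Step 1. A contact vector field along which $h$ does not decrease

The contact vector field with Hamiltonian $H$ is $Z_H=HV+Y_H$, where $Y_H\in\xi$ satisfies $d\alpha(Y_H,v)=-dH(v)$ for all $v\in\xi$. Put $X=Y_h$ and $T=Vh$. Then $Xh=0$ and $Y_Hh=-d\alpha(X,Y_H)=-XH$. So the linear operator $\mathcal LH:=Z_Hh$ satisfies
$$\mathcal LH=TH-XH,\qquad \mathcal L\big(c(h)H\big)=c(h)\,\mathcal LH \tag{1}$$
for every smooth function $c$ of one variable.

Differentiating $T=\langle\nabla h,V\rangle$ gives
$$dT(V)=f,\qquad dT(v)=dh(Av)=-d\alpha(X,Av)\quad(v\in\xi). \tag{2}$$
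In particular $-XT=q(X)$, and therefore
$$\mathcal LT=T^2+q(X)\ge0. \tag{3}$$

### Step 2. The equality set

Let $\Sigma=\{p\ne o:\mathcal LT(p)=0\}$. On $\Sigma$ we have $T=0$ and $dh\ne0$, so $X\neq0$. We also have $q(X)=0$, so $AX=0$ by tameness. Hence $\Sigma$ is empty if $V$ is nondegenerate, and in particular in the spherical case. In the other two cases $f>0$.

Let $W=TV-\nabla h$, a section of $\xi$, and let $k=dT(W)$. We claim that
$$\mathcal Lk>0\quad\text{on }\Sigma. \tag{4}$$

Fix $p\in\Sigma$. Since $q\ge0$ and $q(X)=0$ at $p$, polarization gives $d\alpha(X,Av)+d\alpha(v,AX)=0$ for all $v\in\xi_p$. As $AX=0$, formula (2) shows that $dT=f\alpha$ at $p$.

The function $-XT=q(X)$ has a minimum at $p$, so $W(XT)=0$ there. Hence, at $p$,
$$Xk=X(WT)-W(XT)=f\,\alpha([X,W])=-f\,d\alpha(X,W)=f\,dh(W)=-f|\nabla h|^2 .$$
Since $T(p)=0$, formula (1) gives $\mathcal Lk(p)=f|\nabla h|^2>0$. This proves (4).

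### Step 3. Making the inequality strict

Choose a Darboux chart $\psi=(w,t)$ centred at $o$, with $\alpha=dt+\lambda_0(w)$. In this chart
$$Z_t=t\,\partial_t+\tfrac12w\cdot\partial_w,$$
whose flow is $\delta_s(w,t)=(e^{s/2}w,e^st)$.

At $o$, the vector $\partial_t=V$ is orthogonal to $\xi_o=\ker dt$. So $h=ct^2+P(w)+O(|(w,t)|^3)$, where $c>0$ and $P$ is a positive definite quadratic form. Thus
$$\mathcal Lt=2ct^2+P(w)+O(|(w,t)|^3).$$
Choose $a\in(0,1)$ so small that $\{h\le3a\}$ is a compact subset of the chart on which $\mathcal Lt>0$ away from $o$.

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,a]$ and to $0$ on $[2a,\infty)$. Put
$$H_1=\chi(h)\,t+(1-\chi(h))\,T.$$
By (1) and (3), $\mathcal LH_1\ge0$, and its zeros other than $o$ lie in $\Sigma\cap\{h\ge a\}$. If $\Sigma$ is empty, put $H=H_1$.

Otherwise $Q$ is Euclidean or hyperbolic. For each integer $j\ge1$, the set
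$$\{a/2\le h\le j\}\cap\{\mathcal Lk\le0\}$$
is compact, and it misses $\Sigma$ by (4). So there is $e_j>0$ such that $\mathcal LH_1+e\,\mathcal Lk>0$ on this set for all $e\in[0,e_j]$.

Choose a smooth function $\varepsilon\ge0$ that vanishes on $[0,a/2]$, is positive on $[a,\infty)$, and is at most $e_j$ on $[j-1,j]$. Put $H=H_1+\varepsilon(h)k$. By (1),
$$\mathcal LH=\mathcal LH_1+\varepsilon(h)\,\mathcal Lk.$$
Away from $o$ this is positive where $\mathcal Lk\le0$, by the choice of $\varepsilon$. Where $\mathcal Lk>0$ both terms are nonnegative; the first is positive if $0<h<a$, and the second is positive if $h\ge a$.

In all cases, $Z=Z_H$ is a contact vector field with $Zh>0$ on $Q\setminus\{o\}$ and $Z=Z_t$ on $\{h<a/2\}$.

### Step 4. Embedding in the standard space

The flow $\varphi_s$ of $Z$ exists for all $s\le0$, because the sublevel sets of $h$ are compact. Every orbit tends to $o$ as $s\to-\infty$, because $Zh$ has a positive lower bound on each compact subset of $Q\setminus\{o\}$. On the backward-invariant set $\{h<a/2\}$, the chart $\psi$ conjugates $\varphi_s$ to $\delta_s$ for $s\le 0$. Therefore
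$$\Psi(p)=\delta_s\circ\psi\circ\varphi_{-s}(p)\qquad(s\gg0)$$
does not depend on $s$, and defines an injective local contactomorphism $Q\to\mathbb R^{2n+1}$. Its image $U$ is open, contains $0$, and satisfies $\delta_s(U)\subset U$ for $s\le0$.

The next lemma completes the proof of Theorem A. It is a version of a known fact about contact star-shaped domains ([EKP], [CKS]).

**Lemma 3.** *Every such set $U$ is contactomorphic to standard $\mathbb R^{2n+1}$.*

*Proof.* We first show that, for compact sets $K\subset U$ and $C\subset\mathbb R^{2n+1}$, some contactomorphism $\theta$ of $\mathbb R^{2n+1}$ fixes $K$ pointwise and maps $C$ into $U$.

The set $\{0\}\cup\bigcup_{s\le0}\delta_s(K)$ is compact in $U$. Multiply the Hamiltonian $t$ by a function that equals $1$ near this set and has compact support in $U$. The resulting contact flow $b_s$ preserves $U$, and agrees with $\delta_s$ on $K$ for $s\le0$. Choose $s\le0$ with $\delta_s(C)\subset U$, and take $\theta=b_s^{-1}\circ\delta_s$.

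Now let $B_j$ be the closed ball of radius $j$ about $0$. Start with $g_0=\mathrm{id}$ and $K_0=\{0\}$. Given a contactomorphism $g_j$ of $\mathbb R^{2n+1}$ and a compact $K_j\subset U$, take $\theta$ for $K=K_j$ and $C=g_j^{-1}(B_{j+1})$, and put $g_{j+1}=g_j\circ\theta^{-1}$. Then $g_{j+1}=g_j$ on $K_j$, and $g_{j+1}^{-1}(B_{j+1})\subset U$.

Choose a compact $K_{j+1}\subset U$ whose interior contains $K_j$, the set $g_{j+1}^{-1}(B_{j+1})$, and the $(j+1)$-st member of a fixed compact exhaustion of $U$. The map equal to $g_j$ on $K_j$ is an injective local contactomorphism on $U$, and its image contains every $B_j$. ∎

## 4. A criterion for overtwistedness

We use the following published result.

**Theorem (Casals–Murphy–Presas [CMP, Theorem 1.1]).** *Let $\eta$ be any contact form on $\mathbb R^3$ with overtwisted kernel, and let $m\ge1$. If $(\mathbb R^3\times\mathbb C^m,\ker(\eta+\lambda_0))$ has a contact embedding into a contact manifold of dimension $2m+3$, then that manifold is overtwisted.*

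The use of large neighbourhoods of overtwisted submanifolds goes back to Niederkrüger and Presas [NP]. Casals [C] studied contactizations of symplectizations of overtwisted manifolds in this spirit, and the last step of the next proof is of that kind.

We will repeatedly use the identity $\lambda_0(cw)=c^2\lambda_0(w)$, valid for any real-valued function $c$. Let $D=\{(a,b)\in\mathbb R^2:a^2+b^2\le2\}$.

**Lemma 4.** *Let $f_1,f_2,g$ be smooth functions on $\mathbb R^3$. Let $\lambda=f_1\,dx+f_2\,dg$ on $\mathbb R_x\times\mathbb R^3$, and suppose that $d\lambda$ is symplectic. Suppose there is an embedding $j:D\to\mathbb R^3$ with*
$$(f_1,f_2,g)\circ j=\big(a^2+b^2-\tfrac12,\ a-a^3,\ b\big). \tag{5}$$
*Then for every $m\ge0$ the contact structure $\ker(dt+\lambda+\lambda_0(w))$ on $\mathbb R_t\times\mathbb R_x\times\mathbb R^3\times\mathbb C^m$ is overtwisted.*

*Proof.* **An overtwisted hypersurface.** Identify $D$ with $j(D)$. Put $\rho=a^2+b^2$, let $\theta$ be the polar angle of $(a,b)$, and put $z=x-\frac34ab$. On $\mathbb R\times D$ define the smooth form
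$$\eta=\mu_1(\rho)\,dz+\mu_2(\rho)\,d\theta,\qquad \mu_1=\rho-1,\quad \mu_2=\tfrac12\rho-\tfrac38\rho^2 .$$
Then $\eta\wedge d\eta=2\Delta\,dz\wedge da\wedge db$, where
$$\Delta=\mu_1\mu_2'-\mu_2\mu_1'=-\tfrac18\big(3(\rho-1)^2+1\big)<0 .$$
So $\eta$ is a contact form. Let $N=\mathbb R\times\operatorname{int}D\cong\mathbb R^3$. Since $\mu_2(4/3)=0$, the contact planes are tangent to the disc $\{z=0,\ \rho\le4/3\}\subset N$ along its boundary. So $(N,\ker\eta)$ is overtwisted.

The Reeb field of $\eta$ is $\Delta^{-1}(\mu_2'\partial_z-\mu_1'\partial_\theta)$. It preserves $\rho$ and its coefficients depend only on $\rho$, so it is complete on $N$.

By (5), on $\mathbb R\times D$ we have $\lambda-\eta=\frac12dx+\gamma$, where
$$\gamma=\tfrac34(\rho-1)\,d(ab)+(a-a^3)\,db-\big(\tfrac12-\tfrac38\rho\big)(a\,db-b\,da).$$
We compute
$$d\gamma=\Big[\tfrac32(a^2-b^2)+(1-3a^2)-\big(1-\tfrac32\rho\big)\Big]da\wedge db=0 .$$
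So $\gamma=dG$ on $D$. Extend $G$ smoothly to $\mathbb R^3$, and put
$$\lambda'=\lambda-\tfrac12dx-dG,\qquad t'=t+\tfrac12x+G.$$
Then $dt+\lambda=dt'+\lambda'$. The form $\lambda'$ is invariant under translation in $x$, and it restricts to $\eta$ on $\mathbb R\times D$.

**A collar of uniform width.** Define $Y$ by $\iota_Yd\lambda'=\lambda'$. The form $\iota_Y(d\lambda')^2=2\lambda'\wedge d\lambda'$ restricts to a volume form on $\mathbb R\times D$, so $Y$ is transverse to this hypersurface.

Being invariant under translation in $x$, the field $Y$ projects to a field on $\mathbb R^3$ transverse to the compact disc $D$. For small $\epsilon>0$, the flow of the projected field embeds $(-\epsilon,\epsilon)\times D$ in $\mathbb R^3$. Hence the flow of $Y$ embeds $(-\epsilon,\epsilon)_s\times N$ as an open subset of $\mathbb R\times\mathbb R^3$. On this subset $\lambda'=e^s\eta$, because $\lambda'(Y)=0$ and $L_Y\lambda'=\lambda'$.

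**An infinitely large neighbourhood.** Our contact manifold therefore has an open subset on which the form is $dt'+e^s\eta+\lambda_0(w)$. Multiply by $p=e^{-s}$ and put $w'=\sqrt p\,w$. The form becomes
$$\eta+p\,dt'+\lambda_0(w')\quad\text{on}\quad N\times I\times\mathbb R\times\mathbb C^m,\qquad I=(e^{-\epsilon},e^\epsilon).$$
Choose a diffeomorphism $\phi:I\to\mathbb R$. The coordinate $w''=\phi(p)+it'/\phi'(p)$ identifies $I\times\mathbb R$ with $\mathbb C$, and $d\lambda_0(w'')=dp\wedge dt'$. So $p\,dt'=\lambda_0(w'')+dK$ for some function $K$ on $\mathbb C$.

Let $R_\tau$ be the complete Reeb flow of $\eta$ on $N$. The diffeomorphism
$$(\nu,w'',w')\longmapsto\big(R_{K(w'')}(\nu),w'',w'\big)$$
of $N\times\mathbb C^{m+1}$ pulls $\eta+\lambda_0$ back to $\eta+dK+\lambda_0$, which is our form. So the open subset is contactomorphic to $(N\times\mathbb C^{m+1},\ker(\eta+\lambda_0))$, and the Casals–Murphy–Presas theorem applies. ∎

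The embeddings $j$ will come from the nodal cubic
$$\sigma(a)=a^2-\tfrac12+i(a-a^3).$$
This is an immersed curve in $\mathbb C\setminus\{0\}$, whose only double point is $\sigma(-1)=\sigma(1)=\frac12$. As $a$ runs from $-1$ to $1$, it passes through the lower half-plane to $-\frac12$ and returns through the upper half-plane. So it winds once around $0$, and a continuous logarithm $\log\sigma$ takes different values at $\pm1$. Hence
$$j_0:D\to\mathbb R\times\mathbb C,\qquad j_0(a,b)=\big(b,\log\sigma(a)\big) \tag{6}$$
is an embedding.

**Corollary 5.** *For every $m\geq0$, the form $dt+\langle x_2^2+e^y,dx\rangle+\lambda_0(w)$ on $\mathbb R_t\times\mathbb C_x\times\mathbb C_y\times\mathbb C^m$ defines an overtwisted contact structure.*

*Proof.* The map $(x,y)\mapsto(x,u)$, with $u=x_2^2+e^y$, is a local diffeomorphism. So $d\langle u,dx\rangle$ is symplectic. Apply Lemma 4 with $x_1$ as the translation coordinate, $(x_2,y)\in\mathbb R^3$, $f_1+if_2=x_2^2+e^y$, $g=x_2$ and $j=j_0$. ∎

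## 5. Proof of Theorem B

Suppose that a hypersurface $S$ meets each line of a fibration once, transversally. Then $(p,\tau)\mapsto p+\tau V(p)$ is a diffeomorphism from $S\times\mathbb R$ to the ambient space. Since $\langle V,dV\rangle=0$, in these coordinates
$$\alpha=d\tau+\lambda,\qquad\lambda=\alpha|_{TS}. \tag{7}$$
So $\xi$ is contact exactly when $d\lambda$ is symplectic.

### Dimension five

Put $F=x_2^2+e^y$. For fixed $t$ and $y$, the map $x\mapsto x+tF$ is
$$(x_1,x_2)\longmapsto\big(x_1+tx_2^2+t\operatorname{Re}e^y,\ x_2+t\operatorname{Im}e^y\big).$$
It is inverted by solving first for $x_2$ and then for $x_1$, and the inverse is analytic in all variables. So the lines in Theorem B(1) form an analytic fibration.

Take $S=\{t=0\}$ in (7). Then
$$\lambda=\langle u,dx\rangle,\qquad u=\frac{F}{\sqrt{1+|F|^2}} .$$
The map $(x,y)\mapsto(x,u)$ is a local diffeomorphism, so $d\lambda$ is symplectic and $\xi$ is contact.

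For $\delta>0$ put $f_1+if_2=u/\delta^2$ and $g=x_2/\delta$. These are functions of $(x_2,y)\in\mathbb R^3$, and
$$\delta^{-3}\alpha=d(\delta^{-3}\tau)+f_1\,d(x_1/\delta)+f_2\,dg .$$
By Lemma 4, it suffices to find an embedding satisfying (5) for some $\delta$.

On $D$, for small $\delta$, put
$$U=b^2+\sigma(a),\qquad \sigma_\delta(a,b)=\frac{U}{\sqrt{1-\delta^4|U|^2}}-b^2 .$$
As $\delta\to0$, we have $\sigma_\delta\to\sigma$ in $C^1(D)$. So for small $\delta$ the function $\sigma_\delta$ has no zeros, and it has a logarithm that is $C^1$-close to $\log\sigma$. Embeddings of $D$ form a $C^1$-open set. By (6), the map $(a,b)\mapsto(b,\log\sigma_\delta)$ is therefore an embedding, and hence so is
$$j(a,b)=(x_2,y)=\big(\delta b,\ 2\log\delta+\log\sigma_\delta(a,b)\big).$$
Along $j$ we have $g=b$ and $F=\delta^2U/\sqrt{1-\delta^4|U|^2}$, so $u=\delta^2U$. This is (5), and Theorem B(1) follows. ∎

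### Nondegenerate examples in dimension at least seven

Let $n\ge3$. We start from the Hopf fibration of $\mathbb R^{2n-1}$. For each of its lines $\ell$, we fibre the three-dimensional space $\ell\times\mathbb C$ by a rescaled Hopf fibration whose centre depends on $\ell$.

**Coordinates on the Hopf fibration.** For the Hopf fibration of $\mathbb C^{n-1}\times\mathbb R$ and $S=\{t=0\}$, the form $\lambda$ in (7) is
$$\frac{\langle ip,dp\rangle}{\sqrt{1+|p|^2}}=\lambda_0(w),\qquad w=\sqrt2\,(1+|p|^2)^{-1/4}p .$$
The map $p\mapsto w$ is an analytic diffeomorphism of $\mathbb C^{n-1}$.

On $M=\mathbb C_x\times\mathbb C_y\times\mathbb C_v^{\,n-3}$, consider
$$\beta=\langle e^y,dx\rangle+\lambda_0(v)=d\langle e^y,x\rangle-\langle e^{\bar y}x,dy\rangle+\lambda_0(v).$$
In the global coordinates $(e^{\bar y}x,y,v)$, the form $d\beta$ is nondegenerate with constant coefficients. So there is an analytic diffeomorphism $M\to\mathbb C^{n-1}$ under which $\beta$ and $\lambda_0$ differ by an exact form. Absorb this exact form into $d\tau$ in (7). We obtain an analytic diffeomorphism
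$$M\times\mathbb R\to\mathbb R^{2n-1},\qquad(m,\tau)\mapsto\Gamma(m)+\tau E(m).$$
It parametrizes the Hopf lines by arclength and pulls their contact form back to $d\tau+\beta$. The direction map $E$ is a diffeomorphism from $M$ onto an open hemisphere of $S^{2n-2}$.

**The fibration.** Put $L=x_1+2ix_2^2$, a complex-valued function on $M$, and fix $\kappa>0$. For $(m,z)\in M\times\mathbb C$, consider the line
$$\tau\longmapsto\big(\Gamma(m)+\tau E(m),\ \zeta\big)\in\mathbb R^{2n-1}\times\mathbb C,\qquad \zeta=\kappa L(m)+(\tau-i\kappa^2)z . \tag{8}$$
The first component of a point determines $(m,\tau)$. The second then determines $z=(\zeta-\kappa L)/(\tau-i\kappa^2)$. So these lines form an analytic fibration of $\mathbb R^{2n+1}$.

Its unit direction field is
$$V=c\,(E(m),z),\qquad c=(1+|z|^2)^{-1/2}.$$
As a function of $(m,z)$, this is an embedding into an open hemisphere of $S^{2n}$. Hence the fibration is nondegenerate and no two of its lines are parallel. Its dual form is
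$$\alpha_\kappa=c\,\big(d\tau+\beta+\langle z,d\zeta\rangle\big). \tag{9}$$

**It is contact for every $\kappa$.** Write $z=z_1+iz_2$. The restriction of (9) to $\{\tau=0\}$ is
$$\lambda=\langle u,dx\rangle+\lambda_0(\sqrt c\,v)+\lambda_0\big(\kappa\sqrt{2c}\,z\big),\qquad u=c\,\big(e^y+\kappa(z_1+4ix_2z_2)\big).$$
The map
$$(x,z,v,y)\longmapsto\big(x,\ \kappa\sqrt{2c}\,z,\ \sqrt c\,v,\ u\big)$$
has a block triangular differential with invertible diagonal blocks. So it is a local diffeomorphism, and $d\lambda$ is symplectic. By (7), $\alpha_\kappa$ is a contact form on all of $\mathbb R^{2n+1}$.

**It is overtwisted for large $\kappa$.** Use the global coordinates $(m,\tau,\zeta')$, where $\zeta'=\zeta/\kappa$. By (8) and (9),
$$c^{-1}\alpha_\kappa=d\tau+\beta+\Big\langle\frac{\kappa^2}{\tau-i\kappa^2}(\zeta'-L),\ d\zeta'\Big\rangle .$$
As $\kappa\to\infty$, these forms converge, with all derivatives on compact sets, to
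$$\alpha_\infty=d\tau+\beta+\langle i(\zeta'-L),d\zeta'\rangle .$$
Put $\nu=\zeta'-L/2$. Then
$$\langle i(\zeta'-L),d\zeta'\rangle=\langle i\nu,d\nu\rangle+\tfrac12d\langle i\nu,L\rangle-\tfrac14\langle iL,dL\rangle,$$
and
$$-\tfrac14\langle iL,dL\rangle=x_2^2\,dx_1-\tfrac12d(x_1x_2^2).$$
With $t=\tau+\frac12\langle i\nu,L\rangle-\frac12x_1x_2^2$, we get
$$\alpha_\infty=dt+\langle x_2^2+e^y,dx\rangle+\lambda_0(v)+\lambda_0(\sqrt2\,\nu).$$
By Corollary 5, $\ker\alpha_\infty$ is an overtwisted contact structure.

An overtwisted disc is compact, so some relatively compact open set $O$ is already overtwisted for $\alpha_\infty$. Fix a compact neighbourhood of $\overline O$. For large $\kappa$, the straight path from $\alpha_\infty$ to $c^{-1}\alpha_\kappa$ consists of contact forms on this neighbourhood. The time-dependent vector field in the proof of Gray's stability theorem tends to zero there, uniformly, as $\kappa\to\infty$.

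For large $\kappa$ its flow is therefore defined on $O$ up to time one. It gives a contact embedding of $(O,\ker\alpha_\infty)$ into $(\mathbb R^{2n+1},\ker\alpha_\kappa)$. So $\ker\alpha_\kappa$ is overtwisted, which proves Theorem B(2). ∎
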